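\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\np}{\mathcal K^*}
\newcommand{\pd}{\mathbb P_{\rm d}}
\newcommand{\pw}{\mathbb P_{\rm w}}
\newcommand{\lad}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\curl}{\nabla\times}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ddiv}{div}

\title{Completeness of electromagnetic resonant modes\\ and global resonance expansions in high contrast media}
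\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the electric volume integral operator of a smooth bounded body $D\subset\R^3$, whose resolvent governs time-reversal imaging in a high contrast medium. Ammari, Li and Zou expanded this resolvent near finitely many poles and left open whether the generalized eigenfunctions are complete. We prove completeness for every such body and every wave number $k>0$ outside a set of zero logarithmic capacity. The exceptional set is empty if $D$ is convex or if $\p D$ has nonvanishing Gaussian curvature. A global pole-pencil decomposition and an exact trace formula follow. For the eigenvalues near the origin, which produce the high contrast resonances, there is no exception. For all $D$ and $k$ they obey a Weyl law and the optimal bound $\im\lad\le C|\lad|^2$, and their root spaces, grouped in geometric annuli, form a Riesz basis of the corresponding spectral subspace. This gives a convergent resonance expansion of the Green's tensor with an error estimate that is uniform in the contrast.
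\end{abstract}

\section{Introduction}

This work concerns the resonant modes of a dielectric body at a fixed frequency, and the expansion of the electromagnetic (EM) Green's tensor in these modes. The time-reversal image of a source embedded in a body $D$ of permittivity $1+\tau$ is determined by the imaginary part of the Green's tensor. That tensor is in turn expressed by the resolvent, at the point $1/\tau$, of the electric volume integral operator $T_D^k$. The eigenfunctions of $T_D^k$ do not depend on the material, and they have been used for modal expansions in optics since Bergman and Stroud \cite{BergS}; see also \cite{FM,CBS}. However, $T_D^k$ is neither compact nor selfadjoint, so it is not evident that these functions span the space.

For the Helmholtz equation the corresponding operator is compact. Expansions in its modes belong to the classical method of eigenoscillations \cite{AKSV}, and Ammari and Zhang \cite{AZ} used them to explain super-resolution. For Maxwell's equations, Costabel, Darrigrand and Sakly \cite{CDS} found the essential spectrum $\{-1,-\frac12,0\}$. Zhou \cite{Z1,Z2} proved polynomial compactness, Hilbert--Schmidt estimates and norm bounds. The closest work is that of Ammari, Li and Zou \cite{ALZ}, continued in \cite{ALZ2} for nanoparticles. They showed that the rest of the spectrum consists of eigenvalues of finite type in the upper half-plane, with square summable imaginary parts, and they computed eigenvalue asymptotics for the ball. In \cite[Section 3.2]{ALZ} they point out that completeness of the generalized eigenfunctions is unknown. For this reason their pole-pencil decomposition is local: it involves finitely many poles near $1/\tau$ and a remainder that is not estimated uniformly in $\tau$. We are not aware of a later completeness theorem for a general body.

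We make three contributions. The first and main one is Theorem \ref{thm:complete}. For any smooth $D$, the generalized eigenfunctions of $T_D^k$ are complete in $L^2(D,\C^3)$, and the eigenvalues satisfy
\[
\sum_j\im\lad_j=\frac{k^3|D|}{2\pi},
\]
for all $k>0$ outside a set $\EE_D$ of zero logarithmic capacity. Such a set has Hausdorff dimension zero. It is empty if $D$ is convex or if the Gaussian curvature of $\p D$ never vanishes. We do not know whether it is always empty. The pole-pencil decomposition then becomes global (Theorem \ref{thm:global}). Secondly, for all $D$ and all $k>0$, we locate and count the eigenvalues near the origin (Theorem \ref{thm:high}) and prove that the associated expansion converges unconditionally (Theorem \ref{thm:riesz}). Thirdly, we deduce a resonance expansion of the Green's tensor with error $O(1/\tau)$, and a lower bound for the resonant amplification of the image in a body of arbitrary shape.

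The main difficulty lies at the point $-\frac12$, which corresponds to the permittivity $-1$. For a nonconvex body the electrostatic eigenvalues accumulate there from both sides \cite{MR}, and the Neumann--Poincar\'e operator need not be elliptic. Then neither the one-sided completeness theorems nor the weak perturbation theorems of \cite[Chapter V]{GK} apply. We continue the characteristic determinant to complex $k$ instead, and propagate a lower bound from the quasi-static regime to finite frequencies by potential theory.

Several of our tools are classical. The link between completeness and the trace formula is Liv\v sic's criterion \cite[Section V.2]{GK}. Our two curvature arguments adapt the theorems of Krein and Keldysh in \cite[Chapter V]{GK}. Bases of root spaces via Carleson measures, and summation by tails of Blaschke products, come from the theory of the functional model \cite{NP,Nik}. Exceptional sets of this potential-theoretic kind were used for counting scattering resonances by Christiansen \cite{Chr}.

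The paper is arranged as follows. Section \ref{sec:op} introduces the operator and studies its real and imaginary parts. Section \ref{sec:spec} contains the spectral results, and Section \ref{sec:app} applies them to imaging. A boundary layer construction and an estimate for the Neumann--Poincar\'e operator are proved in Appendices \ref{app:A} and \ref{app:B}.

We write $L^2(D)$ and $H^\ell(D)$ for spaces of $\C^3$-valued fields, $s_j(X)$ for the singular values of an operator $X$, and $\norm{X}_2$ for its Hilbert--Schmidt norm. We set $\im X=(X-X^*)/2i$. The open upper half-plane is $\C_+$. A set of zero logarithmic capacity is called polar. Eigenvalues are counted with algebraic multiplicity, and constants may depend on $D$ and $k$.

\section{The volume integral operator and the imaging problem}\label{sec:op}

As in \cite{ALZ}, $D\subset\R^3$ is a bounded connected open set with $C^\infty$ boundary and outer normal $\nu$. Its complement may be disconnected. For $k\in\C$ and $f\in L^2(D)$, let
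\[
K^k[f](x)=\int_D\frac{e^{ik|x-y|}}{4\pi|x-y|}f(y)\,dy,\qquad
T^k[f]=T^k_D[f]=(k^2+\nabla\ddiv)K^k[f].
\]
For $k>0$, $T^k[f]$ is the unique radiating solution of $\curl\curl u-k^2u=k^2f\chi_D$ in $\R^3$. By restriction we regard $T^k$ as a bounded operator on $L^2(D)$. In the medium $1+\tau\chi_D$ with $\tau\ge0$, a source $f$ generates the field
\begin{equation}\label{eq:G}
\mathbb G_\tau f=k^{-2}T^k(1-\tau T^k)^{-1}f\quad\text{in }D.
\end{equation}
The kernel of $\mathbb G_\tau$ is the Green's tensor $G$, and the far-field time-reversal image of $f$ is $k^{-1}(\im\mathbb G_\tau)f$; see \cite[Section 2]{ALZ}.

We use the orthogonal decomposition
\[
L^2(D)=\nabla H_0^1(D)\oplus H_0(\ddiv0,D)\oplus W,
\]
where $W$ consists of the gradients of harmonic $H^1$ functions. Its projections are $\mathbb P_0,\pd,\pw$, and the sum of the last two spaces is $H(\ddiv0,D)$. The normal trace $\gamma_n$ maps $W$ isomorphically onto the space $H_0^{-1/2}(\p D)$ of densities with mean zero. Let $\np$ be the static Neumann--Poincar\'e operator. The following facts are in \cite[Section 3.1]{ALZ}; see also \cite{CDS}.

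\begin{proposition}\label{prop:known}
\begin{enumerate}
\item[(i)] $T^k=-1$ on $\nabla H_0^1(D)$, and $H(\ddiv0,D)$ is invariant. Moreover $T^0=0$ on $H_0(\ddiv0,D)$, and $T^0W\subset W$ with $\gamma_nT^0=-(\frac12+\np)\gamma_n$ on $W$.
\item[(ii)] Let $k>0$. The essential spectrum of $T^k$ is $\{-1,-\frac12,0\}$, and that of its restriction to $H(\ddiv0,D)$ is $\{-\frac12,0\}$. The remaining spectrum consists of isolated eigenvalues of finite algebraic multiplicity in $\C_+$. The only real eigenvalue is $-1$.
\end{enumerate}
\end{proposition}

By regularity for the Dirichlet problem, $\mathbb P_0$ preserves $H^\ell(D)$. Hence $\gamma_n\pw=\gamma_n(1-\mathbb P_0)$ maps $H^\ell(D)$ into $H^{\ell-1/2}(\p D)$ for $\ell=1,2$. In particular, $\pw:H^2(D)\to L^2(D)$ factors through the embedding $H^{3/2}(\p D)\subset H^{-1/2}(\p D)$. Since $\p D$ is two-dimensional, this gives
\begin{equation}\label{eq:PW}
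s_j\big(\pw:H^2(D)\to L^2(D)\big)\le C/j.
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $k\mapsto T^k-T^0$ is entire, with values in the bounded operators from $L^2(D)$ to $H^2(D)$.
\item[(ii)] $(T^k)^*=T^{-\bar k}$ and $T^0\le0$. If $\re k\ge0\ge\im k$, then $\im T^{-k}\le0$.
\item[(iii)] Let $B^k=(T^k-T^{-k})/2i$. For all $p,k_*>0$ we have $\sum_js_j(B^k)^p\le C|k|^{3p}$ for $|k|\le k_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $K^k$ is entire and maps into $H^2_{loc}$. Since $-\Delta(K^k-K^0)=k^2K^k$, the difference $K^k-K^0$ maps into $H^4_{loc}$, which proves (i). The formula for the adjoint is read off from the kernel. Let $\Pi_\xi=1-\xi\xi^t/|\xi|^2$. Then $T^0$ is the compression to $D$ of the Fourier multiplier $\Pi_\xi-1\le0$, and for $\im\kappa>0$,
\begin{equation}\label{eq:mult}
T^\kappa-T^0\ \text{ is the compression of the multiplier }\ \frac{\kappa^2}{|\xi|^2-\kappa^2}\,\Pi_\xi .
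\end{equation}
The imaginary part of the scalar factor has the sign of $\im\kappa^2$. Taking $\kappa=-k$ and using continuity gives (ii). Finally, $B^k$ has the kernel
\begin{equation}\label{eq:Bker}
\frac{k^3}{16\pi^2}\int_{S^2}\Pi_\xi\,e^{ik\xi\cdot(x-y)}\,d\sigma(\xi).
\end{equation}
So $k^{-3}B^k$ maps into every $H^\ell(D)$, locally uniformly in $k$. The embedding $H^\ell(D)\subset L^2(D)$ has singular values $O(j^{-\ell/3})$, and (iii) follows.
\end{proof}

For fixed $k>0$ we write $T=T^k=A+iB$ with $A=A^*$ and $B=B^k$. By \eqref{eq:Bker},
\begin{equation}\label{eq:Phi}
B=\Phi\Phi^*\ge0,\qquad \Phi g(x)=\frac{k^{3/2}}{4\pi}\int_{S^2}g(\xi)e^{ik\xi\cdot x}d\sigma(\xi),\qquad \tr B=\frac{k^3|D|}{2\pi},
\end{equation}
where $\Phi$ acts on the space $L^2_T(S^2)$ of tangential fields.

An eigenvector $f$ of $T$ or $T^*$ with a real eigenvalue satisfies $(Bf,f)=0$, so it is an eigenvector of both. This has two consequences. First, $T$ and $T+\frac12$ are injective with dense range. Second, $\NN=\ker(T+1)$ reduces $T$, and $\Phi^*\NN=0$. On
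\[
\HH=\NN^\perp\subset H(\ddiv0,D)
\]
the operator $T+1$ is Fredholm and injective, with injective adjoint. Hence it is invertible there.

To describe $A$, take a smooth compactly supported cutoff $0\le\zeta\le1$ with $\zeta(\xi)=1$ for $|\xi|\le2k$, and let $\kappa\to k$ in \eqref{eq:mult}. We obtain
\begin{equation}\label{eq:split}
A=T^0+A_++\Sigma .
\end{equation}
Here $A_+\ge0$ is the compression of $(1-\zeta)k^2(|\xi|^2-k^2)^{-1}\Pi_\xi$. The selfadjoint operator $\Sigma$ is a convolution whose kernel is smooth, since its Fourier transform has compact support.

We also need the theorem of Birman and Solomyak \cite{BS}. Let $X$ be a selfadjoint classical pseudodifferential operator of order $-\ell<0$ with principal symbol $\sigma$, on a closed $n$-manifold or compressed to a bounded domain of $\R^n$. If $n_+(t;X)$ denotes the number of its eigenvalues larger than $t$, then
\begin{equation}\label{eq:BS}
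\lim_{t\downarrow0}t^{n/\ell}n_+(t;X)=(2\pi)^{-n}\iint n_+(1;\sigma(x,\xi))\,dx\,d\xi .
\end{equation}

\begin{lemma}\label{lem:A}
There is $c>0$ such that $\sigma(A)\cap(-c,0)=\emptyset$. Moreover, $n_+(t;A)\sim\frac{k^3|D|}{3\pi^2}t^{-3/2}$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
If $f\in H_0(\ddiv0,D)$, its extension by zero is divergence free in $\R^3$. So \eqref{eq:split} gives
\[
(Af,f)\ge c\norm{f}^2_{H^{-1}(\R^3)}-C\norm{f}^2_{H^{-2}(\R^3)}.
\]
By compactness, this is nonnegative on a subspace of finite codimension. On the orthogonal complement of $H_0(\ddiv0,D)$, the essential spectrum of $T^0$ is $\{-1,-\frac12\}$, and $A-T^0$ is compact. Thus some selfadjoint finite rank perturbation $A'$ of $A$ has diagonal blocks $\ge0$ and $\le-\frac14$ on these two spaces. For $-\frac14<t<0$ it follows that
\[
\re\big((A'-t)f,(2\pd-1)f\big)\ge\min(|t|,t+\tfrac14)\norm{f}^2 .
\]
Hence $A'$ has no spectrum in $(-\frac14,0)$, and $A$ has only finitely many eigenvalues there. This proves the first claim.

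By the min-max principle, $n_+(t;\pd A\pd)\le n_+(t;A)\le n_+(t;A-T^0)$. The last quantity has the stated asymptotics by \eqref{eq:split} and \eqref{eq:BS}. Since $(A-T^0)\mathbb P_0=0$,
\[
A-T^0-\pd A\pd=\pw(A-T^0)+\pd(A-T^0)\pw .
\]
By \eqref{eq:PW} this operator has singular values $O(1/j)=o(j^{-2/3})$. So $n_+(t;\pd A\pd)$ has the same asymptotics.
\end{proof}

\section{Global spectral analysis}\label{sec:spec}

In this section $\lad=x+iy$ is the spectral parameter, and $\lad_j=x_j+iy_j$ are the nonreal eigenvalues of $T$. We put $R(\lad)=(\lad-T)^{-1}$ and $R_*(\lad)=(\lad-T^*)^{-1}$. By \eqref{eq:Phi}, $\norm{R_*(\lad)}\le1/y$ for $y>0$, and $\norm{R(\lad)}\le1/|y|$ for $y<0$.

\subsection{The characteristic determinant}

We begin with standard facts on dissipative operators, in the form needed later. Define
\[
S(\lad)=1-2i\Phi^*R_*(\lad)\Phi,\qquad \Theta(\lad)=\det S(\lad)=\det\big((\lad-T)(\lad-T^*)^{-1}\big).
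\]
These functions are unchanged if $T$ is replaced by $T|_\HH$. They are therefore analytic in $\C_+$, at infinity, and across $\R\setminus\{0,-\frac12\}$. The resolvent identity gives
\[
1-S^*S=4y(R_*\Phi)^*R_*\Phi,\qquad 1-SS^*=4y\,\Phi^*R_*(\Phi^*R_*)^*,
\]
and, off the spectrum of $T$,
\begin{equation}\label{eq:res}
(S^{-1})^*S^{-1}=1+4y(R\Phi)^*R\Phi,\qquad R=R_*+2iR_*\Phi\,S^{-1}\,\Phi^*R_* .
\end{equation}
So $S$ is a contraction in $\C_+$ and is unitary on the real axis. In particular $\norm{S^{-1}}\le1/|\Theta|$. Also $\norm{R_*\Phi}^2$ and $\norm{\Phi^*R_*}^2$ are at most $1/(4y)$. Consequently, for $y>0$,
\begin{equation}\label{eq:two}
\norm{R(\lad)}\le\frac{3}{2y|\Theta(\lad)|},\qquad \log\frac1{|\Theta(\lad)|}\le2y\norm{R(\lad)\Phi}_2^2 .
\end{equation}

At an isolated eigenvalue, the order of a perturbation determinant is the difference of the two algebraic multiplicities \cite[Section IV.3]{GK}. Thus $\Theta$ is an inner function with zeros $\lad_j$ and $\Theta(\infty)=1$. Its singular measure is carried by $\{0,-\frac12\}$. The canonical factorization \cite[Chapter II]{Gar} yields $\sum_jy_j<\infty$ and
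\begin{equation}\label{eq:fact}
\Theta(\lad)=\prod_j\frac{\lad-\lad_j}{\lad-\bar\lad_j}\ \prod_{a\in\{0,-1/2\}}\exp\Big(\frac{-im_a}{\lad-a}\Big),\qquad m_a\ge0 .
\end{equation}
If $|\lad_j-a|\le y$, the $j$th Blaschke factor has modulus at most $e^{-y_j/2y}$ at $a+iy$. Hence
\begin{equation}\label{eq:mass}
m_a+\frac12\sum_{|\lad_j-a|\le y}y_j\le y\log\frac1{|\Theta(a+iy)|},\qquad a\in\{0,-\tfrac12\},\ y>0 .
\end{equation}

\begin{lemma}\label{lem:livsic}
We have $\sum_jy_j=\frac{k^3|D|}{2\pi}-\frac12(m_0+m_{-1/2})$. The generalized eigenfunctions of $T$ are complete in $L^2(D)$ if and only if $m_0=m_{-1/2}=0$.
\end{lemma}

\begin{proof}
For the identity, compare the coefficient of $1/\lad$ in \eqref{eq:fact} with $\Theta=1-2i\lad^{-1}\tr B+O(\lad^{-2})$.

Let $\mathcal M\subset\HH$ be the closed span of the root spaces of the $\lad_j$. Orthogonalizing Jordan chains gives an orthonormal basis $e_j$ of $\mathcal M$ with $(Te_j,e_j)=\lad_j$. Thus $\sum_jy_j=\sum_j\norm{\Phi^*e_j}^2$. It follows that $m_0=m_{-1/2}=0$ exactly when $\Phi^*$ vanishes on $\HH\ominus\mathcal M$. In that case $T=T^*$ on this $T^*$-invariant space, so the space reduces $T$ to a selfadjoint operator with spectrum in $\{0,-\frac12\}$. Neither point is an eigenvalue, so $\mathcal M=\HH$. The converse is clear.
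\end{proof}

By \eqref{eq:fact}, a continuous argument $\theta$ of $\Theta$ on the real axis has the derivative
\begin{equation}\label{eq:phase}
\theta'(t)=\sum_j\frac{2y_j}{|t-\lad_j|^2}+\frac{m_0}{t^2}+\frac{m_{-1/2}}{(t+\frac12)^2}.
\end{equation}
The next lemma relates this to the selfadjoint operator $A_\HH=A|_\HH$.

\begin{lemma}\label{lem:phase}
Let $J=(x,\infty)$ with $x>0$, or $J=(-\infty,x)$ with $x<-\frac12$. Assume $x\notin\sigma(A_\HH)$, and let $n(J)$ be the number of eigenvalues of $A_\HH$ in $J$. For every $0<p\le1$,
\[
\Big|\int_J\theta'(t)\,dt-2\pi n(J)\Big|\le C_p\dist(x,\sigma(A_\HH))^{-p}.
\]
\end{lemma}

\begin{proof}
Put $M(\lad)=\Phi^*(A_\HH-\lad)^{-1}\Phi$ and $\Theta_A=\det(1-iM)$. This is the determinant of $(\lad-T^*)(\lad-A)^{-1}$ on $\HH$, and $\Theta=\overline{\Theta_A}/\Theta_A$ on the real axis. In $\C_+$ the real part of $1-iM$ is at least $1$. So $\im\tr\log(1-iM)$ is a continuous argument of $\Theta_A$ on $\overline{\C_+}\setminus\sigma(A_\HH)$. On the real axis it equals $-\tr\arctan M$.

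At an eigenvalue of $A_\HH$ in $J$ of multiplicity $q$, the function $\Theta_A$ has a pole of order $q$. Its argument therefore increases by $\pi q$ as one passes above the pole from left to right. Hence $\theta-2\tr\arctan M$ is a step function with jumps $2\pi q$. Finally $M(\infty)=0$, and $|\tr\arctan M(x)|\le C\sum_js_j(M(x))^p$. Lemma \ref{lem:basic}(iii) completes the proof.
\end{proof}

\subsection{Eigenvalues in the high contrast regime}

At high contrast the body is close to a perfect conductor. The following lemma, proved in Appendix \ref{app:A}, makes this quantitative.

\begin{lemma}\label{lem:layer}
For $t\ge1$ and $t^{-1/2}\le\ep\le1$, there are operators $V_1,V_2:L^2_T(S^2)\to L^2(D)$ such that
\begin{equation}\label{eq:layer}
\Phi=(1-tT)V_1+TV_2,\qquad \norm{V_1}_2\le C(\ep/t)^{1/2},\qquad \norm{V_2}_2\le C\ep^{-1/2},
\end{equation}
with $C$ independent of $t$ and $\ep$. Consequently, for all $f\in L^2(D)$,
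\begin{equation}\label{eq:layer2}
\norm{\Phi^*f}\le C\big((\ep/t)^{1/2}\norm{(1-tT)f}+\ep^{-1/2}\norm{Tf}\big).
\end{equation}
\end{lemma}

\begin{theorem}\label{thm:high}
For every $D$ and every $k>0$, the following hold.
\begin{enumerate}
\item[(i)] $\log(1/|\Theta(iy)|)\le Cy^{1/2}$ for small $y>0$. In particular, $m_0=0$ and $\sum_{|\lad_j|\le r}\im\lad_j\le Cr^{3/2}$ for all $r>0$.
\item[(ii)] All sufficiently small eigenvalues satisfy $\re\lad_j>0$ and $0<\im\lad_j\le C|\lad_j|^2$. That is, the large resonant contrasts $1/\lad_j$ lie in a horizontal half-strip.
\item[(iii)] $\#\{j:\re\lad_j>x\}\sim\frac{k^3|D|}{3\pi^2}\,x^{-3/2}$ as $x\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Use Lemma \ref{lem:layer} with $t=1/y$ and $\ep=y^{1/2}$. Suppose that $\norm f=1$ and $\norm{(iy-T)f}\le y/2$. Then $\norm{Tf}\le3y/2$, so $\norm{\Phi^*f}^2\le Cy^{3/2}$ by \eqref{eq:layer2}. On the other hand,
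\[
y-\norm{\Phi^*f}^2=\im((iy-T)f,f)\le y/2 .
\]
These inequalities are incompatible for small $y$. Hence $iy$ is not an eigenvalue, $\norm{R(iy)}\le2/y$, and $\norm{R(iy)T}\le3$. Now \eqref{eq:layer} gives $\norm{R(iy)\Phi}_2\le Cy^{-1/4}$. The claims follow from \eqref{eq:two} and \eqref{eq:mass}.

(ii) Let $Tf=\lad f$ with $\norm f=1$ and $\lad=x+iy$ small. Then $\norm{\Phi^*f}^2=y$. Taking $t=1/|\lad|$ and $\ep=t^{-1/2}$ in \eqref{eq:layer2} gives $y\le C|\lad|^{3/2}$.

Let $P_-$ be the spectral projection of $A$ for $(-\infty,-c]$, with $c$ from Lemma \ref{lem:A}. Since $(A-\lad)f=-iBf$, we have $\norm{P_-f}\le C\norm{Bf}\le Cy^{1/2}$. Therefore
\[
x=(Af,f)\ge-\norm A\,\norm{P_-f}^2\ge-Cy .
\]
As $y=o(|\lad|)$, this forces $x\ge|\lad|/2$.

We may now take $t=\re(1/\lad)\asymp1/|\lad|$ and $\ep=1$. Then $\norm{(1-tT)f}=y/|\lad|\le C|\lad|^{1/2}$, and \eqref{eq:layer2} gives $y^{1/2}\le C|\lad|$.

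(iii) Let
\[
F(x)=\frac1\pi\sum_j\int_x^\infty\frac{y_j\,dt}{|t-\lad_j|^2},\qquad N(x)=\#\{j:x_j>x\}.
\]
Since $m_0=0$, we have $\int_x^\infty\theta'=2\pi F(x)+O(1)$. Fix $0<\delta<1$. By Lemma \ref{lem:A}, each interval $[x,(1+\delta)x]$ with $x$ small contains a point at distance at least $c_\delta x^{5/2}$ from $\sigma(A)$. At such points, Lemma \ref{lem:phase} with $p=1/5$ gives $F=n_+(\cdot\,;A)+O(x^{-1/2})$. Since $F$ is monotone and $\delta$ is arbitrary, $F(x)\sim\frac{k^3|D|}{3\pi^2}x^{-3/2}$.

The $j$th Poisson kernel has mass at most $y_j/(\pi\delta x)$ on each side beyond distance $\delta x$ from $x_j$. Summing over $j$,
\[
N((1+\delta)x)-\frac C{\delta x}\le F(x)\le N((1-\delta)x)+\frac C{\delta x}.
\]
Hence $N$ has the same asymptotics as $F$.
\end{proof}

\begin{remark}\label{rem:ball}
The exponents $3/2$ in (i) and $2$ in (ii) are optimal. For the unit ball, the equation of \cite[Section 3.3]{ALZ} for transverse electric modes of degree one reads
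\[
\tan z=-\frac{\beta z}{z^2-\beta},\qquad z^2=k^2\Big(1+\frac1\lad\Big),\qquad \beta=\frac{k^2+ik^3}{1+k^2}.
\]
Its large roots satisfy $z_l^2=l^2\pi^2-2\beta+O(l^{-2})$. Thus $\lad_l\sim k^2/(l\pi)^2$ and $\im\lad_l\sim\frac{2k}{1+k^2}|\lad_l|^2$.
\end{remark}

\subsection{Unconditional expansions}

A lower bound for $\Theta$ on one vertical ray already implies a basis property.

\begin{proposition}\label{prop:riesz}
Let $a\in\{0,-\frac12\}$, and assume $\liminf_{y\downarrow0}|\Theta(a+iy)|>0$. Then there are radii $r_n\in[4^{-n},2\cdot4^{-n}]$, $n\ge2$, with the following properties. The circles $|\lad-a|=r_n$ avoid $\sigma(T)$. If $\Pi_n$ is the Riesz projection of the disc $|\lad-a|<r_n$, the finite rank projections $Q_n=\Pi_n-\Pi_{n+1}$ satisfy
\begin{equation}\label{eq:riesz}
\Pi_2f=\sum_{n\ge2}Q_nf,\qquad C^{-1}\norm{\Pi_2f}^2\le\sum_{n\ge2}\norm{Q_nf}^2\le C\norm{\Pi_2f}^2
\end{equation}
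for all $f\in L^2(D)$. The series converges unconditionally.
\end{proposition}

\begin{proof}
We first choose the radii. Let $\mu=\sum_jy_j\delta_{|\lad_j-a|}$, a finite measure on $\R$. By \eqref{eq:mass}, $m_a=0$ and $\mu([0,r])\le Cr$ for all $r>0$. Apply the weak type inequality for the Hardy--Littlewood maximal function to $\mu$ restricted to $[0,3\cdot4^{-n}]$. It gives $r_n\in[4^{-n},2\cdot4^{-n}]$ with
\begin{equation}\label{eq:max}
\mu([r_n-t,r_n+t])\le C_1t\quad\text{for all }t>0,
\end{equation}
where $C_1$ does not depend on $n$. (For $t\ge4^{-n}$ this follows directly from $\mu([0,r])\le Cr$.) In particular, no eigenvalue lies on the circle.

Let $|\lad-a|=r_n$ with $y>0$, and put $\delta_j=\big||\lad_j-a|-r_n\big|\le|\lad-\lad_j|$. By \eqref{eq:max}, $y_j\le C_1\delta_j$. Hence $y\le y_j+|\lad-\lad_j|\le(1+C_1)|\lad-\lad_j|$, and so $|\lad-\lad_j|\ge c(y+\delta_j)$. Using \eqref{eq:fact} and then \eqref{eq:max}, we find
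\[
\log\frac1{|\Theta(\lad)|}\le C+\sum_j\frac{2yy_j}{|\lad-\lad_j|^2}\le C+C\int\frac{y\,d\mu(t)}{(y+|t-r_n|)^2}\le C'.
\]
So $\norm{S^{-1}}\le C$ on all the upper semicircles. By \eqref{eq:two}, $\norm{R(\lad)}\le C/|y|$ on all the circles.

Next let $\Gamma_n$ be the boundary of the upper half of the annulus $r_{n+1}<|\lad-a|<r_n$. The function $R_*$ is analytic on and inside $\Gamma_n$, and $S$ is unitary on the real part of $\Gamma_n$. Thus \eqref{eq:res} gives
\[
|(Q_nf,g)|\le C\int_{\Gamma_n}\norm{\Phi^*(\lad-T^*)^{-1}f}\,\norm{\Phi^*(\bar\lad-T)^{-1}g}\,|d\lad| .
\]
We have $\frac d{dt}\norm{e^{-itT^*}f}^2=-2\norm{\Phi^*e^{-itT^*}f}^2$. By Plancherel's theorem, $\Phi^*(\lad-T^*)^{-1}f$ therefore lies in the vector-valued Hardy space $H^2(\C_+)$, with norm at most $\sqrt\pi\norm f$. The same argument with $e^{itT}$ applies to the complex conjugate of the second factor. Since $r_{n+1}\le r_n/2$, arc length on the union of the semicircles is a Carleson measure. Carleson's embedding theorem \cite[Chapter II]{Gar}, applied to each coordinate, yields
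\[
\sum_n|(Q_nf,g)|\le C\norm f\norm g .
\]
Hence all finite sums $\sum\pm Q_n$ are uniformly bounded, and so are the $\Pi_n$. Averaging over the signs gives $\norm{\sum_{n\in I}Q_nf}^2\asymp\sum_{n\in I}\norm{Q_nf}^2$, uniformly over finite sets $I$. This implies unconditional convergence.

It remains to show that $\Pi_n\to0$ strongly. On the $n$th circle, $|(\lad-a)^2-r_n^2|=2r_n|y|$. Therefore
\[
\norm{((T-a)^2-r_n^2)\Pi_n}=\frac1{2\pi}\Big\|\oint\big((\lad-a)^2-r_n^2\big)R(\lad)\,d\lad\Big\|\le Cr_n^2 .
\]
So $\Pi_n(T-a)^2\to0$. Since $(T-a)^2$ has dense range and the $\Pi_n$ are uniformly bounded, the claim follows.
\end{proof}

Theorem \ref{thm:high}(i) verifies the hypothesis at $a=0$. We have therefore proved the following result.

\begin{theorem}\label{thm:riesz}
For every $D$ and every $k>0$, the expansion \eqref{eq:riesz} holds with $a=0$. The root spaces of the eigenvalues near the origin, grouped by the annuli $r_{n+1}<|\lad|<r_n$, form a Riesz basis of subspaces of the range of $\Pi_2$.
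\end{theorem}

\subsection{Completeness}

Since $m_0=0$, Lemma \ref{lem:livsic} shows that completeness depends only on the number $m(k)=m_{-1/2}$. We now let $k$ vary and define
\[
\EE_D=\{k>0:\ m(k)>0\}.
\]

\begin{theorem}\label{thm:complete}
The generalized eigenfunctions of $T_D^k$ are complete in $L^2(D)$, and
\[
\sum_j\im\lad_j=\frac{k^3|D|}{2\pi},
\]
for every $k\in(0,\infty)\setminus\EE_D$. Moreover:
\begin{enumerate}
\item[(i)] For every $D$, the set $\EE_D$ is polar.
\item[(ii)] If $D$ is convex, then $\EE_D=\emptyset$.
\item[(iii)] If the Gaussian curvature of $\p D$ does not vanish, then $\EE_D=\emptyset$, and \eqref{eq:riesz} also holds with $a=-\frac12$ for every $k>0$. Hence the root spaces, suitably grouped, form a Riesz basis of subspaces of all of $L^2(D)$.
\end{enumerate}
\end{theorem}

Only (i)--(iii) remain to be proved. For (i) we use four standard facts about subharmonic functions on a plane domain.
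\begin{enumerate}
\item[(P1)] A sequence $u_n$ that is locally bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{loc}$ to a subharmonic $u\not\equiv-\infty$. Along this subsequence, $\limsup_n\sup_Ku_n\le\sup_Ku$ for compact $K$ \cite[Theorem 4.1.9]{Hor}.
\item[(P2)] In the second case, along the subsequence, $\limsup_nu_n=u>-\infty$ outside a polar set \cite[Theorems 3.4.3 and 3.5.1]{Ran}.
\item[(P3)] Two subharmonic functions that agree almost everywhere agree everywhere.
\item[(P4)] If $\Omega$ is a connected open set and $u$ is subharmonic near $z_0\in\p\Omega$, then $u(z_0)=\limsup_{\Omega\ni z\to z_0}u(z)$ \cite[Theorem 3.8.3]{Ran}.
\end{enumerate}

\begin{proof}[Proof of (i)]
Fix $k_*>0$, and let
\[
\Omega=\{k:\ |k|<k_*,\ \re k>0,\ \im k<0\},\qquad \lad_y=-\tfrac12+iy\quad(0<y<1).
\]
Constants in this proof depend only on $D$ and $k_*$. By Lemma \ref{lem:basic}(ii), $\norm{(\lad_y-T^{-k})^{-1}}\le1/y$ on $\overline\Omega$. So
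\[
\Theta_y(k)=\det\big((\lad_y-T^{-k})^{-1}(\lad_y-T^k)\big)=\det\big(1-2i(\lad_y-T^{-k})^{-1}B^k\big)
\]
is analytic near $\overline\Omega$. For $k>0$ it equals $\Theta(\lad_y)$. Put $v_y=y\log|\Theta_y|$. By \eqref{eq:mass},
\begin{equation}\label{eq:vm}
v_y(k)\le-m(k)\qquad(0<k<k_*).
\end{equation}

\emph{Step 1: $v_y\to0$ in $L^1_{loc}(\Omega)$ as $y\downarrow0$.} We use Lemma \ref{lem:basic}(iii) with $p=1/4$ and with $p=1$. It gives constants $C_0,c_0>0$ such that, on $\overline\Omega$,
\[
\log|\Theta_y(k)|\le\sum_j\log\Big(1+\frac{2s_j(B^k)}y\Big)\le C_0y^{-1/4},\qquad |\Theta_y(k)|\ge\tfrac12\ \text{ if }|k|\le c_0y^{1/3}.
\]
The map $z=k^2$ takes $\Omega$ onto the lower half-disc of radius $k_*^2$. There the function
\[
w_y(z)=C_0y^{-1/4}-\log|\Theta_y(\sqrt z)|
\]
is nonnegative and superharmonic. At $z_y=-ic_0^2y^{2/3}$ it satisfies $w_y(z_y)\le Cy^{-1/4}$.

Let $\rho=k_*^2/4$. For small $y$, consider the disc with center $-i\rho$ and radius $\rho-|z_y|/2$. Its closure lies in the half-disc, and its Poisson kernel at $z_y$ is at least $|z_y|/(4\rho)$. Hence the mean of $w_y$ over the boundary circle is at most
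\[
Cy^{-2/3}y^{-1/4}=Cy^{-11/12}.
\]
The lower half of this circle stays in a fixed compact subset of the half-disc. Thus there is a compact set $K\subset\Omega$ with
\[
\sup_Kv_y\ge-Cy^{1/12},\qquad \sup_\Omega v_y\le C_0y^{3/4}.
\]
By (P1), every sequence $y\to0$ has a subsequence along which $v_y$ converges to a subharmonic $v\le0$ with $\max_Kv=0$. The maximum principle gives $v=0$, which proves the claim.

\emph{Step 2: continuation across the real axis.} We construct analytic functions $F_y$ on the whole disc $|k|<k_*$ such that $u_y=y\log|F_y|$ satisfies
\begin{equation}\label{eq:u}
u_y(0)=0,\qquad u_y\le C,\qquad u_y(k)=u_y(-k)+v_y(k)+O(y^{3/4})\quad(k\in\overline\Omega,\ |k|<k_*).
\end{equation}
Regard $Z_y=(\lad_y-T^0)^{-1}$ as an operator from $H^2(D)$ to $L^2(D)$. The resolvent of $T^0$ has norm at most $1/y$ on $W$ and at most $2$ on $W^\perp$. By \eqref{eq:PW},
\[
s_j(Z_y)\le C\Big(\frac1{yj}+j^{-2/3}\Big).
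\]
Let $E_y$ be the orthogonal projection onto the first $N=\lceil C_1/y\rceil$ left singular vectors of $Z_y$. Put
\[
X(k)=Z_y(T^k-T^0),\qquad X'(k)=(1-E_y)X(k).
\]
By Lemma \ref{lem:basic}(i) we can fix $C_1\ge1$, independent of $y$, so that $\norm{X'(k)}\le\frac12$ for $|k|\le k_*$. Define
\[
Y(k)=(1-X'(k))^{-1}E_yX(k),\qquad F_y(k)=\det(1-Y(k)).
\]
Then $F_y$ is analytic and $F_y(0)=1$. The operator $Y(k)$ has rank at most $N$, and $s_j(Y(k))\le CN/j$ for $j\le N$. Therefore
\[
\log|F_y|\le\sum_{j\le N}\log(1+CN/j)\le C'N\le C''/y .
\]
Now $\lad_y-T^k=(\lad_y-T^0)(1-X'(k))(1-Y(k))$. For $k\in\overline\Omega$ this gives $F_y(-k)\ne0$ and
\[
\Theta_y(k)=\frac{F_y(k)}{F_y(-k)}\,\det\big((1-X'(-k))^{-1}(1-X'(k))\big).
\]
The singular values of $X'(k)-X'(-k)$ are at most $2s_j(B^k)/y$. So the last determinant and its reciprocal are both bounded in modulus by $\exp(Cy^{-1/4})$. This proves \eqref{eq:u}.

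\emph{Step 3: conclusion.} By \eqref{eq:u} and (P1), some sequence $u_{y_n}$ with $y_n\to0$ converges in $L^1_{loc}$ to a subharmonic function $u$ on the disc. Step 1 and \eqref{eq:u} give $u(k)=u(-k)$ almost everywhere in $\Omega$. By (P3) this holds everywhere in $\Omega$. By (P4), applied to $u(k)$ and to $u(-k)$, it also holds for all $k\in(0,k_*)$.

For these real $k$, \eqref{eq:vm} and \eqref{eq:u} give
\[
\limsup_nu_{y_n}(k)\le\limsup_nu_{y_n}(-k)-m(k).
\]
By (P2), for $k$ outside a polar set, the two upper limits equal the same finite number $u(k)=u(-k)$. Hence $m(k)=0$ for such $k$. A countable union of polar sets is polar, and $k_*$ is arbitrary.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $n(t)$ and $n_0(t)$ be the numbers of eigenvalues below $-\frac12-t$ of $A_\HH$ and of $T^0|_W$, respectively. By \eqref{eq:split}, $A\ge T^0+\Sigma$. The min-max principle on $H(\ddiv0,D)$ gives
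\[
n(t)\le n_0(t/2)+\#\{j:s_j(\Sigma)>t/2\}.
\]
The last term is $o(1/t)$ because $\Sigma$ is of trace class. Lemma \ref{lem:np} shows that $n_0(t)=o(1/t)$ for convex $D$. Thus $n(t)=o(1/t)$.

In particular, there are arbitrarily small $t>0$ with $\dist(-\frac12-t,\sigma(A_\HH))\ge ct^2$. For these $t$, \eqref{eq:phase} and Lemma \ref{lem:phase} with $p=1/4$ give
\[
\frac{m(k)}t\le\int_{-\infty}^{-1/2-t}\theta'\le2\pi n(t)+O(t^{-1/2})=o(1/t).
\]
Hence $m(k)=0$.
\end{proof}

\begin{proof}[Proof of (iii)]
By the symbol formula \eqref{eq:symbol}, $\np$ is elliptic of order $-1$ with a real principal symbol. So $\np:H_0^{-1/2}(\p D)\to H_0^{1/2}(\p D)$ is Fredholm of index zero, and its kernel consists of smooth functions.

Let $P$ be the orthogonal projection onto $\ker(T^0+\frac12)\subset W$, and put $Y=T^0+\frac12+P$. This operator is selfadjoint and injective, and it equals $\pm\frac12$ on the two summands of $W^\perp$. On $W$, it corresponds under $\gamma_n$ to an injective operator of index zero from $H_0^{-1/2}$ to $H_0^{1/2}$, which is therefore bijective. Since $\gamma_n\pw$ maps $H^1(D)$ into $H_0^{1/2}$, the inverse $Y^{-1}:H^1(D)\to L^2(D)$ is bounded.

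It follows that $Y^{-1}\Phi$ is Hilbert--Schmidt. By Lemma \ref{lem:basic}(i), $L=Y^{-1}(T-T^0-P)$ is compact. As $T+\frac12=Y(1+L)$ is injective, $1+L$ is invertible. The contractions $J_y=(Y-iy)^{-1}Y$ tend strongly to $1$, so $J_yL\to L$ in norm. Therefore
\[
R(-\tfrac12+iy)\Phi=-(1+J_yL)^{-1}J_yY^{-1}\Phi
\]
stays bounded in the Hilbert--Schmidt norm as $y\downarrow0$. By \eqref{eq:two}, $|\Theta(-\frac12+iy)|\to1$. Now \eqref{eq:mass} gives $m(k)=0$, and Proposition \ref{prop:riesz} applies at $a=-\frac12$. Outside the two discs centered at $0$ and $-\frac12$, the spectrum consists of finitely many $\lad_j$ and the point $-1$, whose spectral subspace is $\NN$. This proves the last assertion.
\end{proof}

\subsection{Global pole-pencil decomposition}

Completeness leads to an explicit convergent expansion of the resolvent over all of its poles. For a nonreal eigenvalue $\mu$, let $P_\mu$ be its Riesz projection and $q(\mu)$ the rank of $P_\mu$. Let $P_\NN$ be the orthogonal projection onto $\NN$. Choose increasing finite sets $\Lambda_N$ that exhaust the nonreal eigenvalues, and put
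\[
b_N(\lad)=\prod_{\lad_j\notin\Lambda_N}\frac{\lad-\lad_j}{\lad-\bar\lad_j}.
\]
The operator $b_N(T)P_\mu$ is defined by the analytic functional calculus on the finite-dimensional range of $P_\mu$. If $\mu$ is semisimple, it is simply $b_N(\mu)P_\mu$.

\begin{theorem}\label{thm:global}
Let $k\in(0,\infty)\setminus\EE_D$. For every $f\in L^2(D)$ and every $\lad\notin\sigma(T)$,
\begin{equation}\label{eq:global}
(\lad-T)^{-1}f=\frac{P_\NN f}{\lad+1}+\lim_{N\to\infty}\sum_{\mu\in\Lambda_N}\sum_{l=0}^{q(\mu)-1}\frac{(T-\mu)^l\,b_N(T)P_\mu f}{(\lad-\mu)^{l+1}}
\end{equation}
in $L^2(D)$, locally uniformly in $\lad$. In case (iii) of Theorem \ref{thm:complete}, the factors $b_N(T)$ can be omitted if the poles are grouped by annuli. The series then converges unconditionally.
\end{theorem}

\begin{proof}
Put $\mathcal B_N=\sum_{\mu\in\Lambda_N}b_N(T)P_\mu$. Let $f$ be a finite sum of generalized eigenfunctions with nonreal eigenvalues. Then $\mathcal B_Nf$ is the limit of the finite partial products of the operators $(T-\lad_j)(T-\bar\lad_j)^{-1}$, $\lad_j\notin\Lambda_N$, applied to $f$. Indeed, these products eventually annihilate the components of $f$ with $\mu\notin\Lambda_N$. Each factor is a contraction because $\im T\ge0$, so $\norm{\mathcal B_Nf}\le\norm f$. Also $\mathcal B_Nf\to f$, because $b_N\to1$ locally uniformly in $\C_+$.

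By Theorem \ref{thm:complete}, such $f$ are dense in $\HH$. Since $\mathcal B_N\NN=0$, we conclude that $\mathcal B_N\to1-P_\NN$ strongly. Applying $(\lad-T)^{-1}$ gives \eqref{eq:global}. The last statement follows in the same way from \eqref{eq:riesz}.
\end{proof}

\section{Applications to imaging in high contrast media}\label{sec:app}

The results of this section hold for every $D$ and every $k>0$. Let $D'\subset D$ be compact, and let $\eta\in C_c^\infty(D)$ equal $1$ near $D'$. For $z'\in D'$ and a real unit vector $p$, the representation in \cite[Theorem 2.2]{ALZ} reads
\begin{equation}\label{eq:rep}
G(\cdot,z',k)p=\frac{\nabla\ddiv(\widetilde gp)}{k^2(1+\tau)}+(1-\tau T)^{-1}f_{z',p}\quad\text{in }D.
\end{equation}
Here $g=e^{ik|\cdot-z'|}/(4\pi|\cdot-z'|)$ and $\widetilde g=\eta g$. The field $f_{z',p}=gp+k^{-2}\nabla\ddiv((g-\widetilde g)p)$ lies in $L^2(D)$ and does not depend on $\tau$.

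\begin{corollary}\label{cor:green}
Let $r_n$ be the radii of Theorem \ref{thm:riesz}. As $\tau\to+\infty$,
\[
\im G(\cdot,z',k)p=\im\sum_{n\ge2}\ \sum_{r_{n+1}<|\mu|<r_n}\ \sum_{l=0}^{q(\mu)-1}\frac{\tau^l(T-\mu)^lP_\mu f_{z',p}}{(1-\tau\mu)^{l+1}}+O(\tau^{-1})
\]
in $L^2(D)$, uniformly in $z'\in D'$ and $p$. For each $\tau>0$, the series over $n$ converges unconditionally. If $k\notin\EE_D$, substituting \eqref{eq:global} into \eqref{eq:rep} gives an exact expansion with no remainder.
\end{corollary}

\begin{proof}
Since $\im\widetilde g$ is smooth, the first term of \eqref{eq:rep} has imaginary part $O(\tau^{-1})$. On the range of $1-\Pi_2$ the operator $T$ is invertible, so $\norm{(1-\tau T)^{-1}(1-\Pi_2)}=O(\tau^{-1})$. On the range of $\Pi_2$, apply $(1-\tau T)^{-1}$ to \eqref{eq:riesz}.
\end{proof}

Theorem \ref{thm:high} also quantifies the amplification mechanism described in \cite[Section 4]{ALZ}. Let $f_j$ be a unit eigenfunction for a small eigenvalue $\lad_j$, and put $\tau_j=\re(1/\lad_j)$. The field $f_j$ solves $\Delta f_j+k^2(1+1/\lad_j)f_j=0$ in $D$, so its wavelength is of order $\tau_j^{-1/2}/k$.

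\begin{corollary}\label{cor:amp}
The number of $j$ with $\tau_j\in[t,2t]$ is comparable to $t^{3/2}$ as $t\to\infty$. For all such $j$,
\[
\big((\im\mathbb G_0)f_j,f_j\big)\le C\tau_j^{-2},\qquad \big((\im\mathbb G_{\tau_j})f_j,f_j\big)\ge c>0 .
\]
For at least half of them, the lower bound improves to $c\tau_j$.
\end{corollary}

\begin{proof}
The count follows from Theorem \ref{thm:high}(ii) and (iii). By \eqref{eq:G}, $\mathbb G_\tau f_j=k^{-2}(\lad_j^{-1}-\tau)^{-1}f_j$. So the two quantities equal $k^{-2}y_j$ and $k^{-2}|\lad_j|^2/y_j$, and Theorem \ref{thm:high}(ii) gives both bounds. By Theorem \ref{thm:high}(i), the $y_j$ in this window have sum $O(t^{-3/2})$. Hence at least half of them are $O(t^{-3})$.
\end{proof}

Thus these subwavelength sources are almost invisible in free space, while at the resonant contrasts their images correlate with them at order one or higher.

\section{Concluding remarks}

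We have shown that the resonant modes of a smooth dielectric body are complete at all frequencies outside a polar set, and at all frequencies for convex bodies and for boundaries with nonvanishing Gaussian curvature. This turns the local decomposition of \cite{ALZ} into a global one. The part of the theory relevant to high contrast imaging holds for all bodies and all frequencies.

We have not proved that $\EE_D$ is empty for every smooth body, nor do we have a counterexample. By Lemma \ref{lem:livsic} and \eqref{eq:mass}, a failure could only occur at the permittivity $-1$. It would force $|\Theta(-\frac12+iy)|\le e^{-m/y}$ for some $m>0$ and all $y>0$. We also do not claim that the modes form a basis without grouping.

\appendix

\section{A boundary layer construction}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:layer}]
Let $D_\infty$ be the unbounded component of $\R^3\setminus\overline D$, and let $\Gamma=\p D_\infty$. For $g\in L^2_T(S^2)$, the field $h=\Phi g$ is an entire solution of $\curl\curl h=k^2h$. Let $\widetilde h$ be the total field in $D_\infty$ for a perfect conductor: it solves the same equation, $\nu\times\widetilde h=0$ on $\Gamma$, and $\widetilde h-h$ is radiating. This problem is well posed \cite[Chapter 6]{CK}.

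Put $\psi=\nu\times\curl\widetilde h$ on $\Gamma$. By elliptic regularity, $\norm\psi_{H^2(\Gamma)}$ is bounded by a Sobolev norm of $h$ on a ball containing $\overline D$. The map $\Phi$ is Hilbert--Schmidt into every such Sobolev space. Hence $g\mapsto\psi$ is Hilbert--Schmidt into $H^2(\Gamma)$.

Let $d(x)=\dist(x,\Gamma)$. Choose $d_0>0$ so that $\{x\in D:d(x)<d_0\}$ is a smooth collar disjoint from the rest of $\p D$, and let $\pi(x)\in\Gamma$ be the nearest point. Take a smooth cutoff $\chi$ with $\chi=1$ near $0$ and $\chi=0$ on $[d_0/2,\infty)$. With $\omega=k\sqrt{1+t}$, define in $D$
\[
b=\chi(d/\ep)\,\psi\circ\pi,\qquad v=\omega^{-1}\sin(\omega d)\,b .
\]
Since $\nabla d=-\nu\circ\pi$, we have $b\perp\nabla d$. On $\Gamma$, $v=0$ and $\nu\times\curl v=-\nu\times(\nu\times\psi)=\psi$. Using $\nabla d\times(\nabla d\times b)=-b$, we compute
\[
\varrho:=\curl\curl v-\omega^2v=\cos(\omega d)\big[\curl(\nabla d\times b)+\nabla d\times\curl b\big]+\omega^{-1}\sin(\omega d)\,\curl\curl b .
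\]
The field $b$ is supported in a layer of thickness $O(\ep)$, and $\omega\ep\ge k$. Therefore
\[
\norm v\le C(\ep/t)^{1/2}\norm\psi_{H^2(\Gamma)},\qquad
\norm\varrho\le C\ep^{1/2}(\ep^{-1}+\omega^{-1}\ep^{-2})\norm\psi_{H^2(\Gamma)}\le C\ep^{-1/2}\norm\psi_{H^2(\Gamma)} .
\]

Let $w$ equal $\widetilde h$ in $D_\infty$, $v$ in $D$, and $0$ in the cavities of $D$. The tangential traces of $w$ and $\curl w$ are continuous across $\p D$. So $w-h$ is a radiating solution of
\[
\curl\curl(w-h)-k^2(w-h)=(k^2tv+\varrho)\chi_D\quad\text{in }\R^3 .
\]
By uniqueness, $v-h=T[tv+k^{-2}\varrho]$ in $D$. This is \eqref{eq:layer} with $V_1g=v$ and $V_2g=-k^{-2}\varrho$.

Taking adjoints in \eqref{eq:layer} gives \eqref{eq:layer2} with $T^*$ in place of $T$. We apply that inequality to $\bar f$. Since $T^*\bar f=\overline{Tf}$, and $\norm{\Phi^*\bar f}=\norm{\Phi^*f}$ because $B$ has a real kernel, we obtain \eqref{eq:layer2}.
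\end{proof}

\section{The Neumann--Poincar\'e operator of a convex body}\label{app:B}

Let $\mathcal S$ be the positive static single layer operator on $\p D$. The operator $X=-\mathcal S^{1/2}\np\mathcal S^{-1/2}$ is selfadjoint on $L^2(\p D)$. It is a classical pseudodifferential operator of order $-1$ with principal symbol
\begin{equation}\label{eq:symbol}
p(x,\xi)=\frac{\mathrm{II}_x(\xi^\perp,\xi^\perp)}{4|\xi|^3};
\end{equation}
see \cite[Section 3]{MR}. Here $\xi^\perp$ is $\xi$ rotated by a right angle, and the second fundamental form $\mathrm{II}$ is taken to be nonnegative for convex bodies.

For convex $D$, the Weyl law of \cite{MR} shows that $X$ has $o(t^{-2})$ eigenvalues below $-t$. We need a stronger bound, which must allow for flat parts of the boundary.

\begin{lemma}\label{lem:np}
If $D$ is convex, the number $n_0(t)$ of eigenvalues of $T^0|_W$ below $-\frac12-t$ is $o(1/t)$ as $t\downarrow0$.
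\end{lemma}

\begin{proof}
By Proposition \ref{prop:known}(i), $n_0(t)\le n_+(t;-X)$. Let $q$ be the subprincipal symbol of $X$ acting on half-densities. It is real and homogeneous of degree $-2$.

We claim that $q=0$ almost everywhere on $\{p=0\}\subset S^*\p D$. If $\mathrm{II}_x\ne0$, then $p(x,\cdot)$ has at most two zeros on the unit circle, so such points contribute a null set. At almost every point of $\{x:\mathrm{II}_x=0\}$, namely at each density point, $\mathrm{II}$ vanishes with all its derivatives. At such a point the surface has contact of infinite order with its tangent plane. The kernel of $\np$ contains the factor $\nu(x)\cdot(x-y)$, whose Taylor series there is zero. So all homogeneous terms of the symbol of $\np$ vanish to infinite order over this point. The same is then true for $X$, which proves the claim.

Fix $\ell>0$. Let $Y_\ell$ be a selfadjoint classical operator of order $-2$ with principal symbol $q+\ell p/|\xi|$. Modulo order $-3$, the Weyl symbol of $X-Y_\ell$ in local coordinates is $p\,(1-\ell/|\xi|)$. This is nonnegative for $|\xi|\ge\ell$, because $D$ is convex.

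The Fefferman--Phong inequality states that an operator with a nonnegative Weyl symbol of order $m$ is bounded below by an operator of order $m-2$ \cite[Theorem 18.6.8]{Hor}. Localization by a quadratic partition of unity also produces errors of order $m-2$. Hence
\[
X\ge Y_\ell-C_\ell(1-\Delta_{\p D})^{-3/2}.
\]
The right-hand side has the same principal symbol as $Y_\ell$. By the min-max principle and \eqref{eq:BS},
\[
\limsup_{t\downarrow0}t\,n_+(t;-X)\le C\int_{S^*\p D}\max(-q-\ell p,0),
\]
with $C$ independent of $\ell$. As $\ell\to\infty$, the integral tends to $\int_{\{p=0\}}\max(-q,0)=0$.
\end{proof}

\end{document}
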